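\documentclass[10pt,a4paper,twoside]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{definition}{\bf Definition}[section]
\newtheorem{lemma}[definition]{\bf Lemma}
\newtheorem{theorem}[definition]{\bf Theorem}
\newtheorem{proposition}[definition]{\bf Proposition}

\newcommand{\C}{{\mathbb C}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Hy}{{\mathbb H}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\hX}{\widetilde{X}}
\newcommand{\hD}{\widetilde{D}}
\newcommand{\Amod}{{\mathcal A}^{\rm mod}}
\newcommand{\DRmod}{{\rm DR}^{\rm mod}}
\newcommand{\Hrd}{H^{rd}}
\newcommand{\Hdr}{H_{dR}}
\newcommand{\fra}{\mathfrak{a}}
\newcommand{\ve}{\varepsilon}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\re}{\operatorname{Re}}

\numberwithin{equation}{section}

\begin{document}

\title[A direct proof of the period duality]{A direct proof of the period duality for flat algebraic connections}
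\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{14F40, 34M40}
\keywords{Period integrals, rapid decay homology, irregular singularities}

\begin{abstract}
M.~Hien showed that integration gives a perfect pairing between the algebraic de Rham cohomology of a flat connection on a smooth quasi-projective complex variety and the rapid decay homology of its dual. We reprove this theorem, in every dimension and rank, along the lines of the classical de Rham theorem. All of the local analysis comes from moving points along explicit paths in a convex multisector. Neither asymptotic expansions nor Verdier duality are needed.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{hien09}, M.~Hien proved that the period pairing of a flat algebraic connection is perfect. This extended the theorem of S.~Bloch and H.~Esnault for curves \cite{be} and his own work on surfaces \cite{hien07}. His proof starts from T.~Mochizuki's asymptotic lifting of the good formal decomposition \cite{mochizuki}. It uses existence theorems of Majima's type to compute two de Rham complexes, one with moderate and one with asymptotically flat coefficients, and shows that they are Verdier dual. It then compares the second complex with rapid decay chains, and identifies the abstract duality with integration by means of distributions. J.~Fres\'an, C.~Sabbah and J.-D.~Yu follow the same strategy in \cite{fsy}. B.~Hepler and A.~Hohl \cite{hh} recover the pairing from a more general local duality, which they prove with enhanced ind-sheaves and the duality between tempered distributions and Whitney functions (see also \cite{sabbah26}).

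We give a more direct proof. Integration maps the moderate de Rham complex to the complex of rapid decay \emph{cochains}, and we check on stalks that this map is a quasi-isomorphism. The only tool is a family of paths along which the real part of a given irregular value decreases. Integrating along these paths gives a Poincar\'e lemma whose homotopy operator has small norm. A geometric series in this operator splits the connection into exponentials of rank one. Sliding chains along the same paths computes the local rapid decay homology.

In particular, we use neither the asymptotic lifting theorem nor Majima's theory, and the structure theory of regular singular connections is not needed. The asymptotically flat complex, the distributions and the duality formalism do not appear. Apart from textbook material we quote two results, both of which are already required to state the theorem: the existence of a good compactification, and the description \eqref{eq:gaga} of de Rham cohomology by moderate forms.

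Several of the ideas are old. The global step is the sheaf-theoretic proof of de Rham's theorem (\cite{warner}, Chapter 5). For the connections $d-df$, a comparison through a moderate Poincar\'e lemma on the real blow-up is the approach of J.~Fres\'an and P.~Jossen \cite{fj}. A rapid decay cohomology for general connections is defined by duality in \cite{snodgrass}, where it is computed from Hien's results. Successive approximation along paths of monotonicity is the classical method in one variable (\cite{wasow}, \S 14), and our series is that of the homological perturbation lemma (see \cite{crainic}). The statement of Theorem \ref{thm:split} is a weak form of the theorems of Majima, Sabbah and Mochizuki (\cite{majima}, \cite{sabbah00}, \cite{mochizuki}; see \cite{sabbah13}, Chapter 12), and the moderate Poincar\'e lemma without bounds is in \cite{hien09}. Our contribution is to derive all the local statements from one elementary estimate, Lemma \ref{lem:paths}.

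The paper is organized as follows. Section \ref{sec:blowup} fixes the growth conditions. Section \ref{sec:local} contains the paths, the Poincar\'e lemma and the splitting. In Section \ref{sec:periods} we prove the local comparison, Theorem \ref{thm:local}, and deduce the perfectness of the period pairing, Theorem \ref{thm:main}.

\section{Real oriented blow-up and moderate growth}\label{sec:blowup}

Let $(E,\nabla)$ be a flat algebraic connection of rank $r$ on a smooth quasi-projective complex variety $U$ of dimension $n$. Let $X$ be a smooth projective compactification with normal crossing boundary $D$, chosen to be good in the sense recalled in Section \ref{sec:good}. We work in the analytic topology and write $E$ also for the associated locally free $\cO_X(*D)$-module.

Let $\varpi:\hX\to X$ be the real oriented blow-up and $\hD=\varpi^{-1}(D)$. The space $\hX$ is a compact manifold with corners whose interior is $U$. Over a chart in which $D=\{x_1\cdots x_k=0\}$, it is obtained by passing to polar coordinates in $x_1,\dots,x_k$.

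A function on a subset of $U$ is {\bf moderate} if, locally on $\hX$, it is $O(|x_1\cdots x_k|^{-N})$ for some $N$. It has {\bf rapid decay} if, locally on $\hX$, it is $O(|x_1\cdots x_k|^{N})$ for all $N$. For forms with values in $E$ or $E^\vee$, these terms refer to the coefficients in a meromorphic frame. Neither notion is affected by a change of frame which is moderate together with its inverse.

Let $\Amod$ be the sheaf on $\hX$ of moderate holomorphic functions, and $\DRmod(\nabla)$ the complex of moderate holomorphic $E$-valued forms. One has $R\varpi_*\Amod=\cO_X(*D)$ by \cite{sabbah00}, II.1.1.8, a statement in which no connection occurs. The projection formula and GAGA, applied as in \cite{groth}, then give
\begin{equation}\label{eq:gaga}
\Hdr^p(U;E,\nabla)\cong\Hy^p\big(\hX,\DRmod(\nabla)\big)\ .
\end{equation}

Finally, let $\cM^\bullet$ be the complex of fine sheaves on $\hX$ formed by the smooth $E$-valued forms on $U$ which are moderate together with all their derivatives. By Cauchy's inequalities it contains $\DRmod(\nabla)$.

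\section{Good lattices and moderate decompositions}\label{sec:local}

\subsection{Good lattices (after T.~Mochizuki)}\label{sec:good}

The compactification is called {\bf good} if the connection admits a good lattice at every point of $D$. Good compactifications exist by \cite{mochizuki} (Theorem 19.5 of the first arXiv version; see also \cite{kedlaya}), and rapid decay homology is defined on such a compactification. We need only the following part of the definition of a good lattice.

At each point of $D$ there are a chart as above and an integer $q\ge1$ with the following property. Put $z_j=x_j^{1/q}$ for $j\le k$ and $z_j=x_j$ for $j>k$. Then the pull-back of $E$ has a meromorphic frame, in which $\nabla=d+A$, and there are $\hat g\in{\rm GL}_r(\C[[z]])$ and a matrix $\Lambda={\rm diag}(\fra_1,\dots,\fra_r)$ of meromorphic germs such that:
\begin{itemize}
\item[(G1)] $\hat g^{-1}A\hat g+\hat g^{-1}d\hat g-d\Lambda$ is logarithmic, that is, a combination of the forms $dz_j/z_j$ $(j\le k)$ and $dz_j$ $(j>k)$ with power series coefficients.
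\item[(G2)] Every non-zero $\fra_i$ and every non-zero $\fra_i-\fra_j$ has the form
\begin{equation}\label{eq:monomial}
u(z)\,z_1^{-m_1}\cdots z_k^{-m_k}\ ,\qquad u\in\C\{z\},\quad u(0)\ne0,\quad m\in\N_0^k\smallsetminus\{0\}\ .
\end{equation}
The exponents $m$ of the differences are totally ordered for the componentwise order.
\end{itemize}

\begin{lemma}\label{lem:frame}
There is a convergent meromorphic frame in which $\nabla=d+d\Lambda+B$ with $B$ logarithmic.
\end{lemma}

\begin{proof}
Consider the equation $Ag-g\,d\Lambda=\Theta$, where the unknowns are a matrix $g$ of power series and a matrix $\Theta$ of logarithmic forms. After clearing denominators, this is a finite homogeneous linear system over $\C\{z\}$. By (G1) it has a formal solution with $g=\hat g$. Since $\C[[z]]$ is flat over $\C\{z\}$, this solution is a $\C[[z]]$-linear combination of convergent ones. Replacing the coefficients of the combination by their constant terms gives a convergent solution with $g(0)=\hat g(0)$. Change the frame by this $g$. Then $B=g^{-1}(\Theta+dg)$.
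\end{proof}

\subsection{Paths in a convex multisector}\label{sec:paths}

Fix $y\in\hD$ over the origin. Choose branches of the $z_j$ near $y$, and rotate the coordinates so that $\arg z_j=0$ at $y$ for $j\le k$. Growth can be measured equally well by $\rho=|z_1\cdots z_k|$. We measure tangent vectors, and hence arc length, by
$$
|v|_z=\sum_{j\le k}|v_j/z_j|+\sum_{j>k}|v_j|\ .
$$
Forms carry the corresponding operator norm, so logarithmic forms are bounded.

Let $\delta>0$ be small and $0<R\le\delta^3$. Put $b=(R,\dots,R,0,\dots,0)$, with $k$ entries $R$. Let $S=S(\delta,R)$ be the set of all $z$ such that, with $v=b-z$,
\begin{equation}\label{eq:S}
\begin{aligned}
&|\arg z_1|<2\delta^2\ ,&\qquad&|\arg z_j|<\delta^3\quad(1<j\le k)\ ,\\
&|\arg v_j|<2\delta\quad(j\le k)\ ,&&|v_j|<2\re v_1\quad(1<j\le n)\ .
\end{aligned}
\end{equation}
Numbers whose argument is taken are required to be non-zero. The set $S$ is open and convex, has $b$ in its closure, and lies in the polydisc $|z_j|<2R$. The second line of \eqref{eq:S} holds at $z=0$, so $S$ contains $V\cap U$ for some neighbourhood $V$ of $y$ in $\hX$. For small $\delta$, the closure of $S$ in $\hX$ lies in any prescribed neighbourhood of $y$.

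Let $F$ be a finite set of functions, each of which is zero or of the form \eqref{eq:monomial} with $m_1>0$. For $0\ne\fra\in F$ put $\alpha=\arg u(0)\in(-\pi,\pi]$. We call $\fra$ {\bf outward} if $\fra=0$ or $|\alpha|<\pi/2$, and {\bf inward} otherwise. To $\fra$ we attach paths $t\mapsto\phi_t(z)$, $t\ge0$, starting at the points $z\in S$.

\begin{itemize}
\item If $\fra$ is outward, we take the \emph{segment} $\phi_t(z)=b-e^{-t}(b-z)$.
\item If $\fra$ is inward, let $\sigma=\pm1$ be the sign of $\alpha$, and let $\Sigma$ be the sector $-2\delta^2<\sigma\arg z_1<-\delta^2$. Only $z_1$ moves. It first follows the \emph{spiral} $\dot z_1=-e^{i\sigma\delta}z_1$, on which $\sigma\arg z_1$ decreases with speed $\sin\delta$. At some time $t_0\ge0$ during its first passage through $\Sigma$, it switches to the \emph{ray} $\dot z_1=-z_1$.
\end{itemize}
In the inward case $t$ is arc length. A choice of $t_0$ also serves for all nearby starting points, so that locally $\phi_t(z)=(\zeta(t)z_1,z_2,\dots,z_n)$.

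\begin{lemma}\label{lem:paths}
For every sufficiently small $\delta$ there is $\kappa>0$ such that the following holds for all $R\le\delta^3$ and $\fra\in F$. The paths stay in $S$, and the maps $\phi_t$ do not increase the length of tangent vectors. Moreover, with a prime denoting the derivative with respect to arc length along a path:
\begin{itemize}
\item[(i)] If $\fra$ is outward, then $(\log\rho)'\ge1/2$ and $(\re\fra)'\le0$.
\item[(ii)] If $\fra$ is inward, then $(\log\rho)'\ge-1$ and $(\re\fra)'\le-\kappa/|z_1|$. Also $\re\fra\le-\kappa/|z_1|$ at all points of $S$ with $z_1\in\Sigma$.
\end{itemize}
\end{lemma}

\begin{proof}
All implied constants depend only on $F$. For $\fra\ne0$ we have on $S$
\begin{equation}\label{eq:arg}
\arg\fra=\alpha-m_1\arg z_1+O(\delta^3)\ .
\end{equation}

(i) The segments stay in $S$ by convexity. The velocity at a point $z$ is $v=b-z$. By \eqref{eq:S}, the numbers $v_j/z_j$, $j\le k$, have argument $O(\delta)$, and $|v_j|\le4R\,|v_1/z_1|$ for all $j$. In particular $|z_1|,\dots,|z_k|$ increase along the segment. As $d\phi_t=e^{-t}\,{\rm id}$, the map $\phi_t$ does not increase lengths. Furthermore
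$$
v(\log\rho)=\sum_{j\le k}\re\frac{v_j}{z_j}\ge\frac12|v|_z\ ,\qquad
-v(\fra)=\fra\cdot\Big(\sum_{j\le k}m_j\frac{v_j}{z_j}+O\big(R\,|v_1/z_1|\big)\Big)\ .
$$
Since $m_1>0$, the last factor has argument $O(\delta)$. So for $\fra\neq0$ the number $-v(\fra)$ has argument $\alpha+O(\delta)$, and its real part is positive.

(ii) We treat $\sigma=1$, that is $\pi/2\le\alpha\le\pi$. For $\sigma=-1$, reverse the signs of all arguments. Write $\dot z_1=-e^{i\tau}z_1$, with $\tau=\delta$ on the spiral and $\tau=0$ on the ray. The first line of \eqref{eq:S} is preserved by construction. The second is preserved because $\dot v_1=e^{i\tau}z_1$ has argument in $(-2\delta,2\delta)$. The maps $\phi_t$ are isometries, and $(\log\rho)'=-\cos\tau$. Finally,
$$
\dot\fra=e^{i\tau}\fra\cdot(m_1+O(R))\ ,\qquad
\arg\dot\fra=\alpha+(\tau-m_1\arg z_1)+O(\delta^3)\ .
$$
On both parts of the path, $\tau-m_1\arg z_1$ lies between $\delta^2$ and $2\delta$. Hence
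$$
\frac\pi2+\frac{\delta^2}2\le\arg\dot\fra\le\frac{5\pi}4\ ,\qquad |\dot\fra|\ge\frac{|u(0)|}{2|z_1|}\ .
$$
By \eqref{eq:arg}, the same bounds hold for $\fra$ itself when $z_1\in\Sigma$. So we may take for $\kappa$ the minimum of the numbers $\frac12|u(0)|\sin(\delta^2/2)$.
\end{proof}

\subsection{A Poincar\'e lemma with bounds}

For $N\ge1$ and a holomorphic form $\omega$ on $S$, put $\|\omega\|=\sup_S\rho^N|\omega|$. The forms of a given degree and of finite norm constitute a Banach space. We write
$$
d_\fra=d+d\fra\wedge{}=e^{-\fra}\circ d\circ e^{\fra}\ ,\qquad \psi_N=\re\fra-N\log\rho\ .
$$

\begin{proposition}\label{prop:poincare}
Let $\delta$ and $\kappa$ be as in Lemma \ref{lem:paths}, and let $R\le\min(\delta^3,\kappa/(3N))$. For every $\fra\in F$ there is a linear operator $h_\fra$ of degree $-1$ on the forms of finite norm such that $\|h_\fra\|\le2/N$ and
\begin{equation}\label{eq:homotopy}
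d_\fra h_\fra\omega+h_\fra d_\fra\omega=\omega
\end{equation}
whenever $\omega$ and $d_\fra\omega$ have finite norm and $\deg\omega\ge1$. If $\fra$ is inward, \eqref{eq:homotopy} also holds in degree zero.
\end{proposition}

\begin{proof}
Let $\xi_t$ be the holomorphic vector field generating $\phi_t$, and set
$$
h_\fra\omega=-e^{-\fra}\int_0^\infty\phi_t^*\,\iota_{\xi_t}(e^\fra\omega)\,dt\ .
$$
Lemma \ref{lem:paths} gives $\psi_N'\le-N/2$ along every path. In the inward case this is because $\psi_N'\le N-\kappa/(2R)$. Let $\gamma$ be the path from $z$, parametrized by arc length $\ell$. Since $\phi_t$ does not increase lengths,
$$
\rho(z)^N|h_\fra\omega(z)|\le\|\omega\|\int e^{\psi_N(\gamma(\ell))-\psi_N(z)}\,d\ell\le\frac2N\,\|\omega\|\ .
$$

In the inward case, $h_\fra$ amounts to integration in $z_1$ starting from $0$. The result does not depend on $t_0$, by Cauchy's theorem and the exponential decay of $e^\fra$ in $\Sigma$. We may therefore keep $t_0$ locally constant. Then the integrand and $\phi_t^*(e^\fra\omega)$ are $O(e^{-Nt/2})$, locally uniformly on $S$.

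In the outward case, $e^\fra\omega$ is bounded near $b$. So for $\deg\omega\ge1$ the integrand and $\phi_t^*(e^\fra\omega)$ are locally uniformly $O(e^{-t})$.

In both cases $h_\fra\omega$ is thus holomorphic, and \eqref{eq:homotopy} follows by integrating Cartan's formula $\frac{d}{dt}\phi_t^*=\phi_t^*(d\,\iota_{\xi_t}+\iota_{\xi_t}d)$, applied to $e^\fra\omega$, from $0$ to $\infty$.
\end{proof}

\subsection{Moderate decomposition in multisectors}

We now remove the whole logarithmic term $B$ in one step.

\begin{theorem}\label{thm:split}
There is a change of frame $G\in{\rm GL}_r(\Amod_y)$ which transforms $\nabla=d+d\Lambda+B$ into $d+d\Lambda$.
\end{theorem}

\begin{proof}
Let $F=\{\fra_i-\fra_j\}$. The exponents of the non-zero elements of $F$ are totally ordered, so after renumbering $z_1,\dots,z_k$ they all have $m_1>0$. Fix $\delta$ as in Lemma \ref{lem:paths}, and so small that $B$ is defined and bounded on $S$, uniformly in $R\le\delta^3$.

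On $r\times r$ matrices of forms, let $\nabla_0$ and $h$ act on the entry $(i,j)$ by $d_{\fra_i-\fra_j}$ and $h_{\fra_i-\fra_j}$. Let $B$ act by multiplication from the left, and put $\nabla_1=\nabla_0+B$. This is the flat connection on homomorphisms from $(\cO^r,d+d\Lambda)$ to $(E,\nabla)$, and the equation to be solved is $\nabla_1G=0$. From $\nabla_0^2=\nabla_1^2=0$ we get the identity of operators
\begin{equation}\label{eq:flat}
\nabla_0B=-B\nabla_1\ .
\end{equation}

Give matrices the norm $\|M\|=\max_i\sum_j\|M_{ij}\|$. The norm of the operator $B$ is bounded independently of $N$ and $R$. By Proposition \ref{prop:poincare} we can therefore choose first $N$ and then $R$ so that $\|hB\|\le1/3$. Let $\mathbf 1$ be the unit matrix. The sequence
$$
G_0=\mathbf 1\ ,\qquad G_{\nu+1}=\mathbf 1-hBG_\nu
$$
converges to a matrix $G$ with $\|G-\mathbf 1\|\le\frac12\|\mathbf 1\|$. In particular $G$ is moderate.

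We have $\nabla_0\mathbf 1=0$, so $\nabla_1G_0=B$ has finite norm. If $\nabla_1G_\nu$ has finite norm, then by \eqref{eq:flat} we may apply \eqref{eq:homotopy} to $BG_\nu$. This gives $\nabla_0hBG_\nu=BG_\nu+hB\nabla_1G_\nu$, and hence
$$
\nabla_1G_{\nu+1}=B(G_{\nu+1}-G_\nu)-hB\,\nabla_1G_\nu\ .
$$
So all $\nabla_1G_\nu$ have finite norm, and $\|\nabla_1G_{\nu+1}\|\le\frac13\|\nabla_1G_\nu\|+o(1)$. These norms tend to zero, and therefore $\nabla_1G=0$.

It remains to bound $G^{-1}$. Since $\rho$ increases along the segments to $b$, we have $\|\mathbf 1\|=\rho(b)^N$. Hence the matrix $G(z)-\mathbf 1$ has operator norm at most $2/3$ for $z\in S$ near $b$, and $\det G$ is bounded away from zero there. Liouville's formula reads $d\det G=-{\rm tr}(B)\det G$, and ${\rm tr}(B)$ is bounded. By Lemma \ref{lem:paths}(i), the segment from $z$ to $b$ has length at most $2\log(\rho(b)/\rho(z))$. Integrating along it gives $|\det G(z)|\ge C^{-1}\rho(z)^C$ for some $C>0$. Thus $G^{-1}$ is moderate.
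\end{proof}

\section{Period integrals}\label{sec:periods}

\subsection{Rapid decay chains and cochains}

The flat sections of $E^\vee$ on $U$ extend by direct image to a local system $L$ on $\hX$. Let $V\subset\hX$ be open. A {\bf rapid decay simplex} $c\otimes\ve$ in $V$ consists of a piecewise smooth map $c:\Delta^p\to V$ whose image $|c|$ is not contained in $\hD$, and a section $\ve$ of $L$ over $|c|$ which has rapid decay on $|c|\cap U$ (\cite{hien07}, Definition 2.3). Let $C_p(V)$ be the direct sum, over all $c$, of the spaces of such sections. The boundary operator is the usual one, with faces in $\hD$ omitted. The {\bf rapid decay homology} is
$$
\Hrd_p(U;E^\vee,\nabla^\vee)=H_p\big(C_\bullet(\hX)\big)\ .
$$

Barycentric subdivision and its standard homotopy to the identity only restrict $\ve$ to subsets of $|c|$, so they act on rapid decay chains. In \cite{hien09} the chains are first sheafified, and the homology is computed from the global sections. This gives the same groups: $\hX$ is compact, so iterated subdivision carries every global section into the subcomplex $C_\bullet(\hX)$.

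\begin{definition}
The complex $\cC^\bullet$ of {\bf rapid decay cochains} is the complex of sheaves associated to the presheaves $V\mapsto C^p(V):=\Hom_\C(C_p(V),\C)$.
\end{definition}

\begin{lemma}\label{lem:cochains}
The natural map $C^\bullet(\hX)\to\Gamma(\hX,\cC^\bullet)$ induces isomorphisms
$$
\Hom_\C\big(\Hrd_p(U;E^\vee,\nabla^\vee),\C\big)\cong\Hy^p(\hX,\cC^\bullet)\ .
$$
\end{lemma}

\begin{proof}
A function acts on cochains through its value at the first vertex of a simplex. So the sheaves $\cC^p$ are fine, and global sections compute the hypercohomology.

The map $C^p(\hX)\to\Gamma(\hX,\cC^p)$ is onto. Indeed, represent a section by cochains on a finite open cover, extend these by zero, and add them up with a partition of unity.

For an open cover $\mathfrak U$, let $C^{\mathfrak U}_\bullet\subset C_\bullet(\hX)$ be generated by the simplices lying in a member of $\mathfrak U$. The quotient $C_\bullet(\hX)/C_\bullet^{\mathfrak U}$ is acyclic by subdivision. The kernel of our map is the filtered union of the duals of these quotients, so it is acyclic too.
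\end{proof}

\subsection{Integration and the local comparison}

For $\omega\in\cM^p(V)$ and a rapid decay $p$-simplex in $V$, put
$$
I(\omega)(c\otimes\ve)=\int_{c^{-1}(U)}c^*\langle\ve,\omega\rangle\ .
$$
Since $\ve$ is flat, each of its derivatives is a meromorphic matrix times $\ve$. Hence, on each smooth piece of $c$ and for $\omega$ of any degree, the form $c^*\langle\ve,\omega\rangle$ and all its derivatives are locally $O(|x_1\cdots x_k|^N\circ c)$ for all $N$. They therefore decay faster than every power of the distance to $c^{-1}(\hD)$, and the extension of the form by zero is smooth on that piece. So the integral exists, and the ordinary Stokes formula shows that $I:\cM^\bullet(V)\to C^\bullet(V)$ is a morphism of complexes.

\begin{theorem}\label{thm:local}
Integration defines a quasi-isomorphism $I:\DRmod(\nabla)\to\cC^\bullet$.
\end{theorem}

\begin{proof}
At points of $U$, this is the holomorphic Poincar\'e lemma together with the contractibility of balls.

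Let $y\in\hD$. In the frame of Theorem \ref{thm:split}, moderate growth and rapid decay can be tested componentwise. Near $y$, both complexes and the map $I$ therefore split into direct sums indexed by $\fra_1,\dots,\fra_r$. So we may assume that $r=1$ and $\nabla=d_\fra$, in which case $L$ is spanned by $e^\fra$. If $\fra\neq0$, renumber the coordinates so that $m_1>0$. We apply Section \ref{sec:paths} to $F=\{\fra\}$.

Every moderate germ at $y$ has finite norm on $S$ once $N$ is large and $\delta$ and $R$ are small. By Proposition \ref{prop:poincare}, the stalk $\DRmod(\nabla)_y$ is exact in positive degrees, and it is exact in all degrees if $\fra$ is inward.

\smallskip
\emph{The outward case.} Here $\re\fra\ge0$ near $y$. So $e^{-\fra}$ is moderate, and it spans the cohomology of $\DRmod(\nabla)_y$. Let $V$ be a small polysector around $y$. A simplex in $V$ which meets both $U$ and $\hD$ contains, by connectedness, points of $U$ tending to $\hD$. As $|e^\fra|\ge1$, it carries no non-zero section of rapid decay. Thus $C_\bullet(V)$ is the usual complex of piecewise smooth chains of the convex set $V\cap U$. Consequently the cohomology of $\cC^\bullet_y$ is $\C$, placed in degree zero. It is spanned by $I(e^{-\fra})$, which takes the value $1$ on every $0$-simplex $z\otimes e^\fra$.

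\smallskip
\emph{The inward case.} We must show that $\cC^\bullet_y$ is acyclic. It suffices to find, for every small neighbourhood $W$ of $y$, a smaller one $V$ such that the inclusion $C_\bullet(V)\to C_\bullet(W)$ is null-homotopic.

Choose $S$ with closure in $W$. Then choose $V$ so that $V\cap U\subset S$ and $|\arg z_1|<\delta^2/2$ on $V$. The switching time $t_0=3\delta^2/(2\sin\delta)$ serves for all points of $V\cap U$, and $\phi_t$ multiplies $x_1$ by $\zeta(t)^q$. Parametrize the ray by $|\zeta|^q$ and include its endpoint $0$. In polar coordinates, the spiral and the ray then give two successive smooth homotopies $V\times[0,1]\to W$. Points of $\hD$ stay in $\hD$, and the final map sends all of $V$ into $\hD$.

These homotopies preserve rapid decay. Indeed, $|z_1|\le e^{-t/2}$ at time $t$, so Lemma \ref{lem:paths}(ii) gives $\psi_N'\le N-\kappa e^{t/2}$ for \emph{every} $N$. The positive part of the right hand side has a finite integral $K_N$ over $t\ge0$. Hence
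$$
\big(|e^\fra|\rho^{-N}\big)(\phi_t(z))\le e^{K_N}\big(|e^\fra|\rho^{-N}\big)(z)\qquad\text{for all } z\in V\cap U,\ t\ge0\ .
$$
If $e^\fra$ has rapid decay on a simplex, it therefore has rapid decay on the prisms swept out by that simplex. Since simplices in $\hD$ are omitted, the sum of the two prism operators is the required null-homotopy.
\end{proof}

Note that a rapid decay simplex may reach $\hD$ in a Stokes direction. For example, $e^{-1/z^2}$ has rapid decay along $s\mapsto se^{i(\pi/4-s)}$ as $s\to0^+$. The proof covers such simplices. It also applies if one requires, as in \cite{fsy}, that $\ve$ have rapid decay on a whole neighbourhood of $|c|$, because the set swept out by an open subset of $V$ is open.

\subsection{Perfectness of the period pairing}

By \eqref{eq:gaga} and the inclusion $\DRmod(\nabla)\subset\cM^\bullet$, a de Rham class determines a closed form $\omega\in\cM^p(\hX)$, up to exact forms. Its {\bf period} on a rapid decay cycle $\sum_\nu c_\nu\otimes\ve_\nu$ is
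\begin{equation}\label{eq:period}
\sum_\nu\int_{c_\nu}\langle\ve_\nu,\omega\rangle\ .
\end{equation}
Up to sign conventions, this is the pairing of \cite{hien09}, Section 5. There one assigns to $c\otimes\ve$ and $\omega$ the distribution $\eta\mapsto\int_c\eta\wedge\langle\ve,\omega\rangle$. That formula makes sense on all of $\cM^\bullet$, and evaluation at $\eta=1$ gives \eqref{eq:period}. We arrive at Hien's theorem.

\begin{theorem}\label{thm:main}
Let $(E,\nabla)$ be a flat algebraic connection on a smooth quasi-projective complex variety $U$. For every good compactification and every $p$, the period pairing
$$
\Hrd_p(U;E^\vee,\nabla^\vee)\otimes_\C\Hdr^p(U;E,\nabla)\longrightarrow\C
$$
is a perfect pairing of finite-dimensional vector spaces.
\end{theorem}

\begin{proof}
By \eqref{eq:gaga}, Theorem \ref{thm:local} and Lemma \ref{lem:cochains}, we have isomorphisms
$$
\Hdr^p(U;E,\nabla)\cong\Hy^p\big(\hX,\DRmod(\nabla)\big)\cong\Hy^p(\hX,\cC^\bullet)\cong\Hom_\C\big(\Hrd_p(U;E^\vee,\nabla^\vee),\C\big)\ .
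$$
The morphism $I$ factors through $\cM^\bullet$, and on $\cM^\bullet(\hX)$ it factors through $C^\bullet(\hX)$. So the composite is given by \eqref{eq:period}.

The \v{C}ech complex of a finite affine cover of $U$ shows that $\Hdr^p$ has at most countable dimension. The dual of an infinite-dimensional vector space has uncountable dimension. Hence $\Hrd_p$ is finite-dimensional, and so is $\Hdr^p$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{be} S.~Bloch, H.~Esnault, {\it Homology for irregular connections}, J.~Th\'eor. Nombres Bordeaux 16 (2004), 357--371

\bibitem{crainic} M.~Crainic, {\it On the perturbation lemma, and deformations}, arXiv:math/0403266

\bibitem{fj} J.~Fres\'an, P.~Jossen, {\it Exponential motives}, book manuscript

\bibitem{fsy} J.~Fres\'an, C.~Sabbah, J.-D.~Yu, {\it Quadratic relations between periods of connections}, Tohoku Math.~J. 75 (2023); arXiv:2005.11525

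\bibitem{groth} A.~Grothendieck, {\it On the de Rham cohomology of algebraic varieties}, Publ. Math. IH\'ES 29 (1966), 95--103

\bibitem{hh} B.~Hepler, A.~Hohl, {\it Moderate growth and rapid decay nearby cycles via enhanced ind-sheaves}, Publ. RIMS 61 (2025), 1--51

\bibitem{hien07} M.~Hien, {\it Periods for irregular singular connections on surfaces}, Math. Ann. 337 (2007), 631--669

\bibitem{hien09} M.~Hien, {\it Periods for flat algebraic connections}, Invent. Math. 178 (2009), 1--22; arXiv:0803.3463

\bibitem{kedlaya} K.~S.~Kedlaya, {\it Good formal structures for flat meromorphic connections, II: Excellent schemes}, J.~Amer. Math. Soc. 24 (2011), 183--229

\bibitem{majima} H.~Majima, {\it Asymptotic analysis for integrable connections with irregular singular points}, Lecture Notes in Math. 1075, Springer, 1984

\bibitem{mochizuki} T.~Mochizuki, {\it Wild harmonic bundles and wild pure twistor $\mathcal D$-modules}, Ast\'erisque 340, Soc. Math. France, 2011; arXiv:0803.1344

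\bibitem{sabbah00} C.~Sabbah, {\it \'Equations diff\'erentielles \`a points singuliers irr\'eguliers et ph\'enom\`ene de Stokes en dimension 2}, Ast\'erisque 263, Soc. Math. France, 2000

\bibitem{sabbah13} C.~Sabbah, {\it Introduction to Stokes structures}, Lecture Notes in Math. 2060, Springer, 2013

\bibitem{sabbah26} C.~Sabbah, {\it Moderate and rapid-decay nearby cycles for holonomic $\mathcal D$-modules}, Preprint, August 2026, arXiv:2608.10782

\bibitem{snodgrass} B.~Snodgrass, {\it Periods of $E$-operators}, Preprint, August 2026, arXiv:2608.06005

\bibitem{warner} F.~W.~Warner, {\it Foundations of differentiable manifolds and Lie groups}, Grad. Texts in Math. 94, Springer, 1983

\bibitem{wasow} W.~Wasow, {\it Asymptotic expansions for ordinary differential equations}, Interscience, New York, 1965

\end{thebibliography}

\end{document}
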